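\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kin}{E_{\mathrm{kin}}}
\newcommand{\Mix}{\operatorname{Mix}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\title{Ground states of the HMF Poisson model up to the collisional time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ particles on the circle which interact through the singular Poisson potential and feel a weak random force, without friction. We prove that, for an arbitrary initial density, the empirical measure obeys the energy and Casimir constraints of the Vlasov equation up to times $o(N/(\log N)^{3/2})$. Apart from the logarithm, this is the time at which kinetic theory predicts collisional relaxation. To reach the time $N^{1-\delta}$, a noise much weaker than the predicted collisional diffusion is enough. As a consequence, the ground states with one, two or infinitely many constraints are orbitally stable for the particle system during all this time. The method works in any dimension, and gives a lifetime $N^{1-\delta}$ for three-dimensional polytropes with softened gravity. The noise is used in an essential way: the case without noise is not covered.
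\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The HMF Poisson model with $N$ particles}
Large systems with long-range forces stay for a very long time in states that are far from thermal equilibrium. Hamiltonian mean-field (HMF) models are the standard testing ground for this phenomenon \cite{AR,YBBDR}. Its accepted explanation has two parts. First, these quasi-stationary states are stable steady states of the Vlasov equation. Second, the granularity of the system needs a time of order $N$ to destroy them. The first part has been proved for spherical galaxies \cite{Rein,LMR}, for the cosine potential \cite{LLM}, and by Fontaine, Lemou and M\'ehats \cite{FLM} for the ground states of the HMF Poisson model. The second part rests on formal kinetic theory \cite{Hey,Cha} and on simulations \cite{JW,BMR}, which give a relaxation time proportional to $N$ for inhomogeneous states.

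Rigorous results on the particle system stop much earlier. For smooth forces, the mean-field limit \cite{BH,Dob} is valid up to times of order $\log N$, and this is optimal near unstable states \cite{HN}. For the one-dimensional Poisson force it is known on bounded time intervals, with or without noise \cite{Hau,HS}. The results closest to our question are those of Caglioti and Rousset \cite{CR1,CR2}. For smooth potentials and a class of stable states, they reach powers of $N$ such as $N^{1/8}$, without any noise. The first collisional correction near a homogeneous equilibrium has been derived on times much shorter than $N$ \cite{DS}, and the time $N$ has been reached for a tagged particle in simplified models \cite{BL,DL}. We know of no published result at this scale for a self-consistent system in an inhomogeneous, non-thermal state.

In this paper we reach this scale, up to a logarithm, when the particles feel a weak random force. Let $\bt=\br/2\pi\mathbb{Z}$, and let $W$ be an even Lipschitz function on $\bt$ whose derivative has bounded variation. At a jump, $W'$ denotes the mean of the two limits. The main example is the Poisson potential
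\begin{equation}\label{Poisson}
W(x)=M\Big(-\frac{x^2}{4\pi}+\frac{|x|}{2}-\frac{\pi}{6}\Big),\qquad |x|\le\pi ,
\end{equation}
and another one is $W(x)=-M\cos x$. The total mass $M$ has been put in $W$, so that distribution functions are probability densities. The Vlasov equation
\begin{equation}\label{Vlasov}
\partial_tf+v\,\partial_xf-\partial_x\phi_f\,\partial_vf=0,\qquad \phi_f=W*\rho_f,\qquad \rho_f=\int f\,\dd v,
\end{equation}
conserves
\begin{itemize}
\item the Casimir functionals $\iint j(f)\,\dd x\,\dd v$;
\item the energy $\ch(f)=\kin(f)+\frac12\int\phi_f\,\rho_f$, where $\kin(f)=\frac12\iint|v|^2f$.
\end{itemize}
The energy also makes sense for probability measures. The particle system is
\begin{equation}\label{HMFN}
\left\{
\begin{aligned}
\dd x_i&=v_i\,\dd t,\\
\dd v_i&=-\frac1N\sum_{j=1}^NW'(x_i-x_j)\,\dd t
+\sqrt{\frac{\nu}{L}}\sum_{k=1}^{K}\frac{\sin(kx_i)\,\dd\beta_k+\cos(kx_i)\,\dd\beta_k'}{\sqrt k}
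+\sqrt\nu\,\dd B_i .
\end{aligned}\right.
\end{equation}
Here $\beta_k,\beta_k',B_i$ are independent Brownian motions, $K=N^{20}$ and $L=\sum_{k\le K}1/k$. The first noise is an external field common to all the particles, as in \cite{NGRDB,CF}. The second one only serves to handle the singularity of $W$. There is no friction, and the interaction is not regularized. The noise gives each velocity a variance $2\nu$ per unit time, to be compared with the value of order $1/N$ predicted for collisions.

The idea of the proof is the following. A massless test particle obeys Liouville's theorem in any field, however complicated. A true particle differs from it only by its contribution, of size $1/N$, to the field. In the presence of the common noise, this contribution cannot be detected before the time $N^2\nu$. The noise itself heats the system in a time $1/\nu$. These two times agree for $\nu=1/N$, and are then equal to $N$.

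Changes of measure are classical in propagation of chaos, where they usually act on the individual noises \cite{BZ,Lac}. Here we act on the common noise, and we release only a few particles. The underlying principle comes from differential privacy: when noise is added to empirical averages, a sample of size $N$ remains representative after almost $N^2$ adaptively chosen questions \cite{DFHPRR,BNSSSU}.

Section \ref{smooth} treats smooth interactions in any dimension. Section \ref{singular} contains our main results, on the HMF Poisson model. Section \ref{stars} deals with stellar systems in $\br^3$.

\subsection{Statement of the results}
Let $X$ be $\bt^d$ or $\br^d$. The initial data $z_i(0)=(x_i(0),v_i(0))$ are always independent of each other and of the noises, with a common density $f$ such that $\kin(f)<\infty$. The empirical measure is
\[\mu_N(t)=\frac1N\sum_{i=1}^N\delta_{z_i(t)} .\]
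We write $\|\cdot\|$ for the norm of $H^{-d-2}(X\times\br^d)$ and $\dist$ for the associated distance. This distance metrizes the weak convergence of probability measures, and the map $z\mapsto\delta_z$ is bounded and Lipschitz for it. We denote by $\Eq(f)$ the set of densities equimeasurable to $f$.

\begin{defi}
The set $\Mix(f)$ of mixtures of $f$ consists of the probability densities $g$ such that $\iint(g-s)_+\le\iint(f-s)_+$ for all $s\ge0$.
\end{defi}

These inequalities say that no convex Casimir functional has increased. They are what remains of the conservation of the Casimirs after coarse-graining \cite{THL}.

\subsubsection{Smooth interactions}
Consider the system
\begin{equation}\label{general}
\dd x_i=v_i\,\dd t,\qquad
\dd v_i=\frac1N\sum_{j=1}^NF(x_i-x_j)\,\dd t+\sum_{k}\sigma_k(x_i)\,\dd\beta_k+\sqrt{\nu_0}\,\dd B_i,
\end{equation}
where $\nu_0\ge0$, under the following assumptions.
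\begin{enumerate}
\item[(H1)] The map $\sigma=(\sigma_k):X\to\ell^2(\mathbb N;\br^d)$ is bounded and Lipschitz, and $F=-\nabla W$ for an even bounded function $W\in\mathcal C^2(X)$.
\item[(H2)] There is a Lipschitz map $u=(u_k):X\to\ell^2$ such that
\[F(x-y)=\sum_k\sigma_k(x)u_k(y),\qquad U:=\sup_y|u(y)|<\infty .\]
\end{enumerate}
Thus the field of one particle is a possible value of the noise. The coefficients of \eqref{general} are Lipschitz, so it has a unique solution. Our first theorem, proved in Section \ref{proof1}, involves no stability assumption and no exponential factor.

\begin{theo}[Conditional independence for long times]\label{T1}
Assume (H1) and (H2), and let $1\le n\le N$ and $T>0$. One can construct processes $z_1,\dots,z_N$ on $[0,T]$, a $\sigma$-field $\cg$ and two equivalent probabilities $\PP$, $\QQ$ with the following properties.
\begin{enumerate}
\item Under $\PP$, the processes $z_1,\dots,z_N$ solve \eqref{general}.
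\item Under $\QQ$ and conditionally on $\cg$, the processes $z_1,\dots,z_n$ are independent and have the same law. For each $t$, the conditional law $g(t)$ of $z_1(t)$ belongs almost surely to $\Mix(f)$.
\item For every event $A$, we have $|\PP(A)-\QQ(A)|\le U\sqrt{nT}/(2N)$.
\end{enumerate}
In particular, with a constant that depends only on $X$,
\begin{equation}\label{fixedtime}
\EE_\PP\dist\big(\mu_N(T),\Mix(f)\big)\le C\Big(\frac{U\sqrt T}{N}\Big)^{1/2}+\frac{C}{\sqrt N}.
\end{equation}
\end{theo}

For instance, take $W=-\cos x$ and $\sigma=\sqrt\nu\,(\sin x,\cos x)$, so that $U=\nu^{-1/2}$. For $\nu=1/N$, the right-hand side of \eqref{fixedtime} tends to zero whenever $T=o(N)$.

\subsubsection{The HMF Poisson model}
System \eqref{HMFN} has a weak solution, unique in law (Lemma \ref{cutoff}). We consider intensities $\nu=\nu_N>0$ and times $T=T_N\ge1$ such that
\begin{equation}\label{regime}
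\nu T\to0,\qquad \frac{T(\log N)^3}{N^2\nu}\to0\qquad\text{as }N\to\infty .
\end{equation}
The first condition says that the noise does no macroscopic work. Two admissible choices, with $0<\delta<1$, are
\[
\nu=\frac{(\log N)^{3/2}}{N},\quad T=o\Big(\frac{N}{(\log N)^{3/2}}\Big)
\qquad\text{and}\qquad \nu=N^{-1-\delta/2},\quad T=N^{1-\delta}.
\]
In the second one, $\nu$ is negligible compared with $1/N$. The next theorem is proved in Section \ref{proof2}.

\begin{theo}[Persistence of the Vlasov constraints]\label{T2}
Let $f$ be any probability density on $\bt\times\br$ with finite kinetic energy. Under \eqref{regime}, the solution of \eqref{HMFN} satisfies
\[
\sup_{0\le t\le T}\Big(\dist\big(\mu_N(t),\Mix(f)\big)+\big|\ch(\mu_N(t))-\ch(f)\big|\Big)\longrightarrow0\quad\text{in probability.}
\]
\end{theo}

The density $f$ need not be stationary or stable. The theorem therefore applies through instabilities and violent relaxation, when $\mu_N$ no longer follows the solution of \eqref{Vlasov} issued from $f$.

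We apply it to a steady state $f_0$, of finite energy, and a set $\co$ of one of the following types.
\begin{enumerate}
\item[(i)] $W$ is given by \eqref{Poisson}, and $f_0$ minimizes either $\ch+\iint j(f)$ at fixed mass, or $\ch$ at fixed mass and fixed $\iint j(f)$, with $j$ as in \cite[Theorems 1 and 3]{FLM}. The set $\co$ consists of the translates of $f_0$ in $x$.
\item[(ii)] $W$ is arbitrary and $f_0$ minimizes $\ch$ on $\Eq(f_0)$. The set $\co$ consists of all the minimizers. For \eqref{Poisson}, this is the problem with infinitely many constraints of \cite{FLM}.
\item[(iii)] $W=-M\cos x$, and $f_0$ is a decreasing inhomogeneous steady state satisfying the assumptions of the main theorem of \cite{LLM}, including its criterion $\kappa_0<1$. The set $\co$ consists of the translates of $f_0$.
\end{enumerate}
Let $d_2$ be the quadratic Wasserstein distance. Our main result is proved in Section \ref{proof3}.

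\begin{theo}[Lifetime of the ground states]\label{T3}
Let $(f_0,\co)$ be of type (i), (ii) or (iii), and assume \eqref{regime}. For every $\varepsilon>0$ there is $\eta>0$ such that, if $\|(1+v^2)(f-f_0)\|_{L^1}\le\eta$, the solution of \eqref{HMFN} satisfies
\[
\PP\Big(\sup_{0\le t\le T}d_2(\mu_N(t),\co)\le\varepsilon\Big)\longrightarrow1\qquad\text{as }N\to\infty .
\]
Moreover, the exit time $\tau=\inf\{t\geq0:d_2(\mu_N(t),\co)>\varepsilon\}$ satisfies $\EE\,\tau\le C/\nu$, with $C$ independent of $N$ and $\nu$.
\end{theo}

When $(\log N)^{3/2}/N\le\nu\ll1$, the lifetime is thus exactly of order $1/\nu$: the granularity of the system does not shorten it. We do not treat $\nu=0$, and we do not prove that collisions actually cause relaxation at time $N$.

\subsubsection{Stellar systems}
Let $X=\br^3$ and $G(x)=-x/(4\pi|x|^3)$. The Newtonian energy is $\ch(f)=\kin(f)-\frac12\|G*\rho_f\|_{L^2}^2$. Fix $0<k<3/2$, and let $\co$ be the set of minimizers of
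\begin{equation}\label{EC}
\ch(f)+\iint f^{1+1/k}
\end{equation}
among probability densities. These are the polytropes of index $k$ and mass one. They are bounded and compactly supported \cite{Rein}.

Let $\gamma_h$ be the centred Gaussian density of standard deviation $h$, let $G_h=G*\gamma_h$, and let $(e_l)$ be an orthonormal basis of $L^2(\br^3)$. In \eqref{general} we take
\begin{equation}\label{soft}
F=G_h*\gamma_h,\qquad \sigma_l=\frac{\sqrt\nu}{\|G_h\|_{L^2}}\,G_h*e_l,\qquad\nu_0=0 .
\end{equation}
The interaction is Newtonian with softening length $h$. The noise is the field of a white-noise mass distribution, normalized by $|\sigma(x)|^2=\nu$. The following result is proved in Section \ref{stars}.

\begin{theo}[Lifetime of the polytropes]\label{T4}
Let $f=f_0\in\co$, $h=N^{-a}$ and $\nu=N^{-c}$, where $0<a<1/8$, $b>0$ and $a+b<c<2-b-8a$. Then
\[\sup_{0\le t\le N^b}\dist(\mu_N(t),\co)\longrightarrow0\quad\text{in probability.}\]
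\end{theo}

Every $b<1$ is allowed, with some $c>1$, as soon as $8a<1-b$. The relaxation time predicted for star clusters is $N/\log N$.

\section{Smooth interactions}\label{smooth}

\subsection{Conditional independence}
\subsubsection{Properties of the mixtures}

\begin{lem}\label{closed}
The set $\Mix(f)$ contains $\Eq(f)$ and is stable under averaging. Let $f_m\to f$ in $L^1$, and let $g_m\in\Mix(f_m)$ converge weakly to a probability measure $\mu$. Then $\mu\in\Mix(f)$.
\end{lem}

\begin{proof}
A probability measure $\mu$ belongs to $\Mix(f)$ if and only if
\begin{equation}\label{dual}
\iint\psi\,\dd\mu\le s\iint\psi+\iint(f-s)_+
\end{equation}
for all $s\ge0$ and all $\psi\in\mathcal C_c$ with $0\le\psi\le1$. Necessity is clear. Conversely, by regularity, \eqref{dual} gives $\mu(A)\le s|A|+\iint(f-s)_+$ for every Borel set $A$ of finite measure. Taking $|A|=0$ and $s\to\infty$, we see that $\mu$ has a density $g$. Taking $A=\{g>s\}$, we get $g\in\Mix(f)$. All the statements follow from \eqref{dual}.
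\end{proof}

\subsubsection{Proof of Theorem \ref{T1}}\label{proof1}
Let $\QQ$ be a probability under which the initial data and the Brownian motions are independent and have the prescribed laws. Let $\cg_t$ be generated by the $\beta_k$ up to time $t$ and, for $j>n$, by $z_j(0)$ and $B_j$ up to time $t$. We set $\cg=\cg_T$.

\medskip
\textbf{Step 1} A field which does not see the first $n$ particles.

\medskip\noindent
Let $\mathcal A$ be the set of $\ell^2$-valued, $(\cg_t)$-progressive processes $\xi$ on $[0,T]$ such that $|\xi|\le U$. For $\xi\in\mathcal A$, we solve the $N$ uncoupled equations
\begin{equation}\label{test}
\dd x_i=v_i\,\dd t,\qquad \dd v_i=\sum_k\sigma_k(x_i)\big(\xi_k\,\dd t+\dd\beta_k\big)+\sqrt{\nu_0}\,\dd B_i,
\end{equation}
and we define
\[
(\Gamma\xi)(t)=\frac1N\sum_{j>n}u(x_j(t))+\frac nN\,\EE_\QQ\big[u(x_1(t))\,\big|\,\cg\big].
\]
The conditional expectation amounts to integrating over $(z_1(0),B_1)$, which is independent of $\cg$. Hence $\Gamma\xi$ is adapted to $(\cg_t)$. It is continuous in mean square and bounded by $U$, so it has a version in $\mathcal A$. Since $\sigma$ and $u$ are bounded and Lipschitz, It\^o's isometry and Gronwall's lemma give
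\[
\EE_\QQ|\Gamma\xi(t)-\Gamma\xi'(t)|^2\le C\int_0^t\EE_\QQ|\xi(s)-\xi'(s)|^2\,\dd s .
\]
By Picard iteration, $\Gamma$ has a fixed point $\xi$. The constant $C$ will play no further role. From now on, $z_1,\dots,z_N$ are the solutions of \eqref{test} for this $\xi$.

For $i\le n$, the trajectory $z_i$ is one and the same measurable function of $(z_i(0),B_i)$ and of the variables generating $\cg$. These $n$ trajectories are therefore conditionally independent, with the same law.

\medskip
\textbf{Step 2} The conditional law is a mixture.

\medskip\noindent
Set $Y_k=\beta_k+\int_0^\cdot\xi_k$. Fix $t\le T$ and an integer $m$, and let $t_l=lt/m$. Starting from $(x^0,v^0)=z_1(0)$, define
\begin{align*}
x^{l+1}&=x^l+\frac tm\,v^l,\\
v^{l+1}&=v^l+\sum_{k\le m}\sigma_k(x^{l+1})\big(Y_k(t_{l+1})-Y_k(t_l)\big)+\sqrt{\nu_0}\big(B_1(t_{l+1})-B_1(t_l)\big).
\end{align*}
The point $x^{l+1}$ is known at time $t_l$. The usual Gronwall estimate for the Euler scheme thus applies, and $(x^m,v^m)-z_1(t)\to0$ in $L^2(\QQ)$. The contribution of the modes $k>m$ vanishes by dominated convergence.

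For given $Y$ and $B_1$, the map $(x^0,v^0)\mapsto(x^m,v^m)$ is a composition of shears, so it is a bijection preserving Lebesgue measure. Moreover $z_1(0)$ is independent of $(\cg,B_1)$. The law of $(x^m,v^m)$ given $(\cg,B_1)$ is therefore in $\Eq(f)$, and its law given $\cg$ is in $\Mix(f)$. Along a subsequence, the latter converges weakly to $g(t)$, almost surely. Lemma \ref{closed} gives $g(t)\in\Mix(f)$, and item (2) is proved.

\medskip
\textbf{Step 3} Change of probability.

\medskip\noindent
Consider the bounded adapted process
\[
\zeta(t)=\frac1N\sum_{j=1}^Nu(x_j(t))-\xi(t)=\frac1N\sum_{i\le n}\Big(u(x_i(t))-\EE_\QQ\big[u(x_i(t))\,\big|\,\cg\big]\Big).
\]
Given $\cg$, the $n$ terms of the last sum are independent and centred. Hence
\begin{equation}\label{variance}
\EE_\QQ|\zeta(t)|^2\le \frac{nU^2}{N^2}.
\end{equation}
We define $\PP$ by
\[
\frac{\dd\PP}{\dd\QQ}=\exp\Big(\sum_k\int_0^T\zeta_k\,\dd\beta_k-\frac12\int_0^T|\zeta|^2\,\dd t\Big).
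\]
By Girsanov's theorem \cite[Chapter 10]{DZ}, under $\PP$ the processes $\tilde\beta_k=\beta_k-\int_0^\cdot\zeta_k$ and $B_i$ are independent Brownian motions. They are independent of the initial data, whose law is unchanged. By (H2),
\[
\sum_k\sigma_k(x_i)\big(\xi_k\,\dd t+\dd\beta_k\big)=\frac1N\sum_{j=1}^NF(x_i-x_j)\,\dd t+\sum_k\sigma_k(x_i)\,\dd\tilde\beta_k .
\]
This proves item (1). By \eqref{variance}, the relative entropy satisfies
\[
\EE_\QQ\log\frac{\dd\QQ}{\dd\PP}=\frac12\,\EE_\QQ\int_0^T|\zeta|^2\,\dd t\le\frac{nU^2T}{2N^2},
\]
and item (3) follows from Pinsker's inequality.

\medskip
\textbf{Step 4} Proof of \eqref{fixedtime}.

\medskip\noindent
Let $\mu^{(n)}=\frac1n\sum_{i\le n}\delta_{z_i}$. By uniqueness for \eqref{general}, the particles are exchangeable under $\PP$. The variance bound for sampling without replacement then gives $\EE_\PP\|\mu^{(n)}(T)-\mu_N(T)\|\le Cn^{-1/2}$. Item (2) gives $\EE_\QQ\|\mu^{(n)}(T)-g(T)\|\le Cn^{-1/2}$. With $\theta=U\sqrt T/N$, item (3) yields
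\[\EE_\PP\|\mu_N(T)-g(T)\|\le C\big(n^{-1/2}+\theta\sqrt n\big).\]
If $\theta\le1$, we choose $n=\min(N,\lceil1/\theta\rceil)$. Otherwise \eqref{fixedtime} is trivial. \qed

\subsection{Uniform estimates in time}
We use the grid $\ct=\{l/N:\ l\in\mathbb N,\ l\le NT\}$, and we write $\langle\Psi,\mu\rangle=\iint\Psi\,\dd\mu$.

\begin{lem}\label{sampling}
Let $\Psi$ be a measurable map from $X\times\br^d$ to the unit ball of a separable Hilbert space. Suppose that $1\le T\le N$, $0<\delta\le1$ and $n=\lceil8\delta^{-2}\log N\rceil\le\sqrt N$. Then, with the notation of Theorem \ref{T1},
\[
\PP\Big(\max_{t\in\ct}\big|\langle\Psi,\mu_N(t)-g(t)\rangle\big|>4\delta\Big)\le\frac{6}{N^2}+\frac{U\sqrt{nT}}{2N}.
\]
\end{lem}

\begin{proof}
Let $y_1,\dots,y_n$ be independent points with law $\mu$. The quantity $|\frac1n\sum\Psi(y_i)-\langle\Psi,\mu\rangle|$ has mean at most $n^{-1/2}\le\delta$. It changes by at most $2/n$ when one point is moved. By McDiarmid's inequality \cite{McD}, it exceeds $2\delta$ with probability at most $e^{-n\delta^2/2}\le N^{-4}$. Note also that $|\ct|\le2N^2$.

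Applying this under $\QQ$, conditionally on $\cg$, and then item (3) of Theorem \ref{T1}, we obtain
\[
\PP\Big(\max_{\ct}\big|\langle\Psi,\mu^{(n)}-g\rangle\big|>2\delta\Big)\le\frac2{N^2}+\frac{U\sqrt{nT}}{2N}.
\]
Next we work under $\PP$. Draw $n$ indices uniformly in $\{1,\dots,N\}$, independently of each other and of the particles. Given the particles, this produces at each time $t$ an independent sample of $\mu_N(t)$. The indices are distinct with probability at least $1/2$, since $n^2\le N$. Conditionally on this event, exchangeability allows us to replace them by $1,\dots,n$. Hence
\[
\PP\Big(\max_{\ct}\big|\langle\Psi,\mu^{(n)}-\mu_N\rangle\big|>2\delta\Big)\le\frac4{N^2}.
\]
We conclude by adding the two bounds.
\end{proof}

\begin{lem}\label{energy}
Let $f$ be fixed, let the coefficients of \eqref{general} and $T$ depend on $N$, and set $\bar\nu=\sup|\sigma|^2+d\nu_0$. Suppose that
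\[1\le T\le N,\qquad \|W\|_\infty+\|F\|_\infty\le\sqrt N,\qquad \bar\nu T(1+\|W\|_\infty)\to0 .\]
If $\ch$ is the energy associated with $W$, then in probability
\[
\sup_{t\le T}\big|\ch(\mu_N(t))-\ch(\mu_N(0))\big|\to0,\qquad
\sup_{t\le T}\big\|\mu_N(t)-\mu_N(\lfloor Nt\rfloor/N)\big\|\to0 .
\]
\end{lem}

\begin{proof}
The interaction conserves the energy, so It\^o's formula gives
\begin{equation}\label{Ito}
\ch(\mu_N(t))=\ch(\mu_N(0))+\int_0^t\frac1{2N}\sum_i\big(|\sigma(x_i)|^2+d\nu_0\big)\,\dd s+\mathcal M_t .
\end{equation}
Here $\mathcal M$ is a martingale, and $\dd\langle\mathcal M\rangle_t\le2\bar\nu\kin(\mu_N(t))\,\dd t$ by the Cauchy--Schwarz inequality. Taking expectations, we find $\EE\kin(\mu_N(t))\le\kin(f)+\|W\|_\infty+\bar\nu T$. Hence $\EE\langle\mathcal M\rangle_T\to0$, and Doob's inequality gives the first limit.

Let $m_i$ be the martingale part of $v_i$, and let $t'=\lfloor Nt\rfloor/N$. We have
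\[
\|\mu_N(t)-\mu_N(t')\|\le\frac CN\Big(\sup_{s\le T}\kin(\mu_N(s))^{1/2}+\|F\|_\infty\Big)+C\max_i|m_i(t)-m_i(t')| .
\]
The first term tends to zero by the first limit. The bracket of $m_i$ grows at a rate at most $\bar\nu$, and $\bar\nu\le1$ for large $N$. By the exponential martingale inequality, the oscillation of $m_i$ on one interval of the grid exceeds $N^{-1/4}$ with probability at most $Ce^{-\sqrt N/C}$. A union bound over the particles and the intervals ends the proof.
\end{proof}

\section{The HMF Poisson model}\label{singular}

\subsection{Persistence of the constraints}
Let $W_K$ be the Fourier partial sum of $W$ of order $K=N^{20}$. Since $W'$ is odd and has bounded variation,
\begin{equation}\label{Fourier}
-W_K'(x)=\sum_{k\le K}c_k\sin kx,\qquad |c_k|\le\frac Ck,\qquad\|W_K'\|_\infty\le C,\qquad\|W-W_K\|_\infty\le\frac CK .
\end{equation}
We call \emph{truncated system} the system \eqref{HMFN} with $W_K$ in place of $W$. The next lemma is proved in the appendix.

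\begin{lem}\label{cutoff}
System \eqref{HMFN} has a weak solution, which is unique in law. If $1\le T\le N$ and $N^{-2}\le\nu\le1$, its law on $[0,T]$ is at total variation distance at most $CN^{-1/3}$ from that of the truncated system.
\end{lem}

\subsubsection{Proof of Theorem \ref{T2}}\label{proof2}
For large $N$, conditions \eqref{regime} imply $T\le N$ and $N^{-2}\le\nu\le1$. By Lemma \ref{cutoff}, it is enough to consider the truncated system. It has the form \eqref{general}, with $\nu_0=\nu$ and $\bar\nu=2\nu$. Assumption (H2) holds with the pairs
\[
\sigma_k(x)=\sqrt{\frac{\nu}{Lk}}\,(\sin kx,\ \cos kx),\qquad
u_k(y)=c_k\sqrt{\frac{Lk}{\nu}}\,(\cos ky,\ -\sin ky),\qquad k\le K .
\]
By \eqref{Fourier},
\[
U^2=\frac L\nu\sum_{k\le K}k\,c_k^2\le\frac{CL^2}{\nu}\le\frac{C(\log N)^2}{\nu}.
\]
Fix $\delta\in(0,1]$. We apply Lemma \ref{sampling} with $\Psi(z)=\delta_z/\|\delta_z\|$; note that $\|\delta_z\|$ does not depend on $z$. Then
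\[
\frac{U^2nT}{N^2}\le\frac{C}{\delta^2}\,\frac{T(\log N)^3}{N^2\nu}\longrightarrow0 .
\]
So, with probability tending to one, $\dist(\mu_N(t),\Mix(f))\le C\delta$ for all $t\in\ct$. Lemma \ref{energy} extends this bound to all $t\le T$, up to $o(1)$. It also shows that the energy associated with $W_K$ varies by $o(1)$. This energy differs from $\ch$ by $O(1/K)$, and $\ch(\mu_N(0))\to\ch(f)$ by the law of large numbers. Since $\delta$ is arbitrary, the theorem follows. \qed

\subsection{Orbital stability of the ground states}
\subsubsection{Minimization among the mixtures}
For $\phi\in\mathcal C(\bt)$, let $e=v^2/2+\phi(x)$ and $a_\phi(\lambda)=|\{e<\lambda\}|$. Let $f_0^\#$ be the decreasing rearrangement of $f_0$ on $\br_+$. As in \cite{LMR,FLM}, we use the function $f_0^{*\phi}=f_0^\#\circ a_\phi\circ e$, which belongs to $\Eq(f_0)$. The following lemma is a form of the bathtub principle.

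\begin{lem}\label{bathtub}
If $\kin(f_0)<\infty$, then $f_0^{*\phi}$ is the unique minimizer of $g\mapsto\iint e\,g$ on $\Mix(f_0)$.
\end{lem}

\begin{proof}
Let $\lambda>\min\phi$, $A=\{e<\lambda\}$ and $s=f_0^\#(a_\phi(\lambda))$. Then $f_0^{*\phi}\ge s$ on $A$ and $f_0^{*\phi}\le s$ outside $A$. For $g\in\Mix(f_0)$,
\begin{equation}\label{chain}
\iint_A(g-s)\le\iint(g-s)_+\le\iint(f_0-s)_+=\iint_A(f_0^{*\phi}-s).
\end{equation}
Minimality follows from the identity
\[\iint e\,g=\min\phi+\int_{\min\phi}^\infty\Big(1-\iint_{\{e<\lambda\}}g\Big)\,\dd\lambda .\]
If $g$ is also a minimizer, equality holds in \eqref{chain} for all $\lambda$, by continuity. Then $g\ge s$ almost everywhere on $A$, and $g\le s$ almost everywhere outside $A$. Letting $\lambda$ run over the rationals, we see that $g(x,v)$ lies almost everywhere between the one-sided limits of $f_0^\#\circ a_\phi$ at $e(x,v)$. This monotone function has countably many jumps, and the level sets of $e$ are negligible. Hence $g=f_0^{*\phi}$.
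\end{proof}

\begin{lem}\label{isolated}
Let $(f_0,\co)$ be of type (i), (ii) or (iii). Then $\co$ is a compact subset of $\Mix(f_0)$ on which $\ch=\ch(f_0)$, and there is $r>0$ such that
\begin{equation}\label{strict}
g\in\Mix(f_0),\quad\dist(g,\co)\le r,\quad\ch(g)\le\ch(f_0)\quad\Longrightarrow\quad g\in\co .
\end{equation}
\end{lem}

\begin{proof}
The potential energy is bounded and weakly continuous, and the kinetic energy is lower semicontinuous. By Lemma \ref{closed}, the minimizers of $\ch$ on $\Mix(f_0)$ form a nonempty compact set $\co_*$. Let $g\in\co_*$. Differentiating $\ch$ along the segment from $g$ to $f_0^{*\phi_g}$ gives
\[\iint\Big(\frac{v^2}2+\phi_g\Big)\big(f_0^{*\phi_g}-g\big)\ge0 .\]
By Lemma \ref{bathtub}, $g=f_0^{*\phi_g}\in\Eq(f_0)$. Thus $\co_*$ is exactly the set of minimizers of $\ch$ on $\Eq(f_0)$. This settles type (ii).

In type (i), the mass and $\iint j(f)$ are constant on $\Eq(f_0)$. Hence $f_0\in\co_*$, and every element of $\co_*$ solves the same variational problem as $f_0$. We use two results of \cite{FLM}.
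\begin{itemize}
\item With one constraint, a minimizer equimeasurable to $f_0$ is a translate of $f_0$ \cite[Theorem 1 and Lemma 1.1]{FLM}.
\item With two constraints, there is $\delta_0>0$ such that a minimizer $g$ equimeasurable to $f_0$ either is a translate of $f_0$ or satisfies $|\kin(g)-\kin(f_0)|>\delta_0$ \cite[Theorem 3, Lemmas 1.2 and 3.8]{FLM}.
\end{itemize}
Since $\ch$ is constant on $\co_*$, the kinetic energy is weakly continuous on this set. In both cases, \eqref{strict} holds for small $r$.

In type (iii), $\phi_g$ is a translate of $-m_g\cos x$, where $m_g\ge0$ depends continuously on $g$. Set
\[
\mathcal J(m)=\frac{m^2}{2M}+\iint\Big(\frac{v^2}2-m\cos x\Big)f_0^{*(-m\cos)} .
\]
It is shown in \cite[Sections 2 and 3]{LLM} that $f_0=f_0^{*\phi_{f_0}}$, and that $m_{f_0}$ is a strict local minimizer of $\mathcal J$ when $\kappa_0<1$. By Lemma \ref{bathtub}, for $g\in\Mix(f_0)$ close to $\co$,
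\[
\ch(g)=\frac{m_g^2}{2M}+\iint\Big(\frac{v^2}2+\phi_g\Big)g\ge\mathcal J(m_g)\ge\mathcal J(m_{f_0})=\ch(f_0).
\]
Equality forces $m_g=m_{f_0}$ and $g=f_0^{*\phi_g}$, that is, $g\in\co$.
\end{proof}

\subsubsection{Proof of Theorem \ref{T3}}\label{proof3}
Fix $\varepsilon>0$, and let $r$ be given by Lemma \ref{isolated}.

\medskip
\textbf{Step 1} A deterministic implication.

\medskip\noindent
We claim that the following holds for small $\eta$. Let $\|(1+v^2)(f-f_0)\|_{L^1}\le\eta$, and let $\mu$ be a probability measure such that
\begin{equation}\label{near}
\dist(\mu,\Mix(f))\le\eta,\qquad|\ch(\mu)-\ch(f)|\le\eta .
\end{equation}
If $\dist(\mu,\co)\le r$, then $\dist(\mu,\co)\le r/2$ and $d_2(\mu,\co)\le\varepsilon$.

Otherwise there are counterexamples $(f_m,\mu_m)$ with $\eta_m\to0$. The kinetic energies of the $\mu_m$ are bounded, so a subsequence converges weakly to a probability measure $\mu$. By \eqref{near} and Lemma \ref{closed}, $\mu\in\Mix(f_0)$. Moreover $\dist(\mu,\co)\le r$ and $\ch(\mu)\le\lim\ch(\mu_m)=\ch(f_0)$. Hence $\mu\in\co$ by \eqref{strict}. It follows that $\ch(\mu_m)\to\ch(\mu)$, so that $\kin(\mu_m)\to\kin(\mu)$. Together with weak convergence, this gives $d_2(\mu_m,\mu)\to0$ and $\|\mu_m-\mu\|\to0$, which is a contradiction.

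\medskip
\textbf{Step 2} Stability.

\medskip\noindent
We decrease $\eta$ so that $\|f-f_0\|\le r/4$. By Theorem \ref{T2} and the law of large numbers, with probability tending to one, $\mu_N(t)$ satisfies \eqref{near} for all $t\le T$ and $\dist(\mu_N(0),\co)\le r/2$. The function $t\mapsto\dist(\mu_N(t),\co)$ is continuous, and by Step 1 it takes no value in $(r/2,r]$. It therefore stays below $r/2$, and Step 1 gives $d_2(\mu_N(t),\co)\le\varepsilon$ on $[0,T]$.

\medskip
\textbf{Step 3} The exit time.

\medskip\noindent
By the chain rule \eqref{chainrule} of the appendix, identity \eqref{Ito} remains valid for \eqref{HMFN}. Thus $\ch(\mu_N(t))-\nu t$ is a martingale. The energy is bounded from below, and it is bounded from above on $\{d_2(\cdot,\co)\le\varepsilon\}$. Optional stopping gives $\nu\,\EE\min(\tau,t)\le C$, and we let $t\to\infty$. \qed

\section{Stellar systems}\label{stars}

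This section contains the proof of Theorem \ref{T4}. We use the following result \cite[Theorem 2.1]{Rein}: every minimizing sequence for \eqref{EC} has a subsequence whose fields $G*\rho$ converge in $L^2$, after translations in $x$, to the field of a minimizer. We also use the classical interpolation inequality
\begin{equation}\label{interp}
\|G*\rho_g\|_{L^2}^2\le C\,\|g\|_{L^1}^{7/6}\,\|g\|_{L^\infty}^{1/3}\,\kin(g)^{1/2}.
\end{equation}

\medskip
\textbf{Step 1} Minimizing sequences.

\medskip\noindent
Let $(g_m)$ be a minimizing sequence for \eqref{EC} which is bounded in $L^\infty$. We claim that $\dist(g_m,\co)\to0$. By \eqref{interp}, the kinetic energies are bounded. After extraction and translation, the fields converge in $L^2$, so the spatial densities converge in the sense of distributions to a probability density. The sequence $(g_m)$ is therefore tight. By lower semicontinuity, each of its weak limits is a minimizer. Since $\co$ and the distance are invariant under translations, the claim follows.

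\medskip
\textbf{Step 2} Comparison with a mixture.

\medskip\noindent
By scaling, $\|G_h\|_{L^2}^2=C/h$ and $\|\gamma_h\|_{L^2}^2=C/h^3$. The force in \eqref{soft} derives from $W=-(4\pi|x|)^{-1}*\gamma_h*\gamma_h$, with $\|W\|_\infty\le C/h$ and $\|F\|_\infty\le C/h^2$. The corresponding energy is
\[\ch_h(\mu)=\kin(\mu)-\tfrac12\|G_h*\rho_\mu\|_{L^2}^2 .\]
By Parseval's identity, (H1) and (H2) hold with
\[
u_l=\nu^{-1/2}\|G_h\|_{L^2}\,\gamma_h*e_l,\qquad U^2=\frac{C}{\nu h^4}.
\]
Let $T=N^b$. Since $b<1$ and $a+b<c$, Lemma \ref{energy} applies. Moreover $\ch_h(\mu_N(0))\to\ch(f_0)$ in probability. Indeed, the kinetic energy converges by the law of large numbers, $G_h*\rho_{f_0}\to G*\rho_{f_0}$ in $L^2$, and
\[\EE\|G_h*(\rho_{\mu_N(0)}-\rho_{f_0})\|_{L^2}^2\le \frac{C}{hN}.\]

We now apply Lemma \ref{sampling} with $\delta=h^2/\log N$ and
\[
\Psi(x,v)=\frac1{\sqrt3}\Big(\frac{\delta_{(x,v)}}{\|\delta_{(x,v)}\|},\ \frac{G_h(\cdot-x)}{\|G_h\|_{L^2}},\ \min(h^2|v|^2,1)\Big)\in H^{-5}\times L^2\times\br .
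\]
Here $n\le CN^{4a}(\log N)^3\le\sqrt N$ for large $N$, and
\[U^2nT/N^2\le CN^{8a+b+c-2}(\log N)^3\to0 .\]
Consequently, with probability tending to one and uniformly in $t\in\ct$, the measures $\mu=\mu_N(t)$ and $g=g(t)\in\Mix(f_0)$ satisfy
\begin{equation}\label{three}
\begin{gathered}
\ch_h(\mu)=\ch(f_0)+o(1),\qquad\|\mu-g\|=o(1),\qquad\|G_h*(\rho_\mu-\rho_g)\|_{L^2}=o(1),\\
\iint\min(|v|^2,h^{-2})\,g\le2\kin(\mu)+o(1).
\end{gathered}
\end{equation}

\medskip
\textbf{Step 3} Conclusion.

\medskip\noindent
Let $\tilde g=g\,\mathbf 1_{\{|v|\le1/h\}}$. The first relation in \eqref{three} gives $\kin(\mu)\le C/h$. The last one then gives $\|g-\tilde g\|_{L^1}\le Ch$, and hence $\|G_h*(\rho_g-\rho_{\tilde g})\|_{L^2}\le C\sqrt h$. Since convolution with $\gamma_h$ is a contraction of $L^2$, we deduce from \eqref{three} that
\[
\kin(\tilde g)\le\kin(\mu)+o(1)\le\ch(f_0)+\tfrac12\big(\|G*\rho_{\tilde g}\|_{L^2}+o(1)\big)^2+o(1).
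\]
As $g\in\Mix(f_0)$, we have $\tilde g\le\|f_0\|_\infty$. So \eqref{interp} shows that $\kin(\tilde g)$ and $\|G*\rho_{\tilde g}\|_{L^2}$ are bounded, and therefore
\[\ch(\tilde g)\le\ch(f_0)+o(1).\]
The function $y^{1+1/k}$ is a positive superposition of the functions $(y-s)_+$, so that
\[\iint\tilde g^{1+1/k}\le\iint g^{1+1/k}\le\iint f_0^{1+1/k}.\]
Thus $\tilde g/\|\tilde g\|_{L^1}$ minimizes \eqref{EC} up to $o(1)$, uniformly in $t\in\ct$. By Step 1, its distance to $\co$ tends to zero uniformly in $t\in\ct$, and the same holds for $\mu_N(t)$. Lemma \ref{energy} extends this to all $t\le T$. \qed

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{cutoff}]
The drifts of the velocities in the two systems differ by
\[D_i=\frac1N\sum_{j\ne i}(W_K'-W')(x_i-x_j),\]
which is bounded. This difference can be absorbed in $\sqrt\nu\,\dd B_i$ by Girsanov's theorem, in either direction. The truncated system has a unique solution, so \eqref{HMFN} has a weak solution, unique in law.

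Set $w=(W'-W_K')^2$, and let $\bar w$ be its mean value. By \eqref{Fourier}, $w\le C$ and $\bar w\le C/K$. With expectations taken for the truncated system, the relative entropy of its law with respect to that of \eqref{HMFN} is at most
\begin{equation}\label{entropy}
\frac1{2\nu}\sum_i\EE\int_0^T|D_i|^2\,\dd t\le\frac N{2\nu}\,\EE\int_0^Tw(y)\,\dd t,\qquad y=x_1-x_2 .
\end{equation}
The relative velocity $p=v_1-v_2$ satisfies $\dd p=D\,\dd t+\dd m$. Here $|D|\le C$, and $m$ is a martingale with $2\nu\,\dd t\le\dd\langle m\rangle\le6\nu\,\dd t$. In particular, $\EE\,p(t)^2\le CN^2$ for $t\le T$.

Let $r>0$. Choose $\Theta$ with $\Theta''(p)=2/(1+p^2/r^2)$ and $\Theta'(0)=0$. Then $|\Theta'|\le\pi r$, and $\Theta''\ge1$ on $[-r,r]$. It\^o's formula gives
\begin{equation}\label{slow}
\nu\,\EE\int_0^T\mathbf 1_{\{|p|\le r\}}\,\dd t\le\EE\big[\Theta(p(T))-\Theta(p(0))\big]-\EE\int_0^T\Theta'(p)D\,\dd t\le CrN .
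\end{equation}

For a $\mathcal C^1$ curve $y$ and a bounded Borel function $q$, we have the chain rule
\begin{equation}\label{chainrule}
\int_0^tq(y(s))\,\dot y(s)\,\dd s=\int_{y(0)}^{y(t)}q .
\end{equation}
Let $\Lambda(y)=\int_0^y(w-\bar w)$. This function is periodic and $|\Lambda|\le2\pi\bar w$. By \eqref{chainrule},
\[\dd\big(p\,\Lambda(y)\big)=p^2\big(w(y)-\bar w\big)\,\dd t+\Lambda(y)\,\dd p .\]
Integrating and taking expectations, we get
\begin{equation}\label{fast}
\EE\int_0^Tp^2\,w(y)\,\dd t\le C\bar w\,N^3\le\frac{CN^3}K .
\end{equation}
We combine \eqref{slow} and \eqref{fast}, using $1/\nu\le N^2$ and choosing $r=K^{-1/3}$:
\[
\EE\int_0^Tw(y)\,\dd t\le CN^3\Big(r+\frac1{Kr^2}\Big)\le CN^3K^{-1/3}.
\]
The entropy \eqref{entropy} is therefore at most $CN^6K^{-1/3}=CN^{-2/3}$, and Pinsker's inequality gives the result.
\end{proof}

\end{document}
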